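# Conformally Invariant Celestial Amplitudes as Disk and Open String Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite, invertible and conformally invariant integral transformation of massless celestial amplitudes. We evaluate it for MHV gluon and graviton amplitudes at every multiplicity $n\ge4$ and in every Lorentzian crossing channel. It extends a proposal of Yuenyong, Srisangyingcharoen, Hirunsirisawat and Deesuwan, whose kernel cannot be both single-valued and invariant for these amplitudes when $n\ge5$. Momentum conservation turns out to act as a worldsheet boundary, so that the transformed amplitude is a finite sum of disk integrals of $n$ closed strings. Separating left and right movers gives an explicit finite sum of $2n$-point open string integrals, weighted by the KLT momentum kernel. This formula locates the possible poles and shows that expansions about integer exponents are governed by multiple zeta values.

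## 1. Introduction

A Mellin transformation in the external energies turns a four-dimensional massless amplitude into a conformally covariant function on the celestial sphere [2]. Already for tree-level gluons, these functions are generalized hypergeometric integrals [3], supported on regions cut out by momentum conservation [9].

Yuenyong, Srisangyingcharoen, Hirunsirisawat and Deesuwan [1] proposed to integrate over the celestial coordinates as well, against a kernel modelled on the Koba–Nielsen factor. They derived necessary conditions for conformal invariance of the transformed MHV amplitudes and proposed an inverse whose normalization contains a divergent volume. The transformed amplitudes were not evaluated. They left open whether holomorphic factorization can be applied, given that momentum conservation couples $z_j$ to $\bar z_j$.

In this work we assign an exponent to each pair of particles. We obtain:

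1. necessary and sufficient conditions (9) for a single-valued invariant transformation, with a finite inverse (14);
2. an exact expression (22) for the transformed amplitude in terms of disk integrals;
3. an explicit decomposition (28) into open string integrals.

The last two results hold for all $n\ge5$, all channels and all amplitudes that are Laurent polynomials in spinor brackets. They answer the question of [1]: the two sectors separate as they do for closed strings on a D-brane.

Several ingredients come from earlier work. Mellin variables attached to pairs of points go back to Mack [4], and celestial versions appear in [5, 6]. Writing celestial amplitudes as integrals over hyperbolic and de Sitter slices follows [7, 8]. The link between momentum conservation and circles on the sphere was developed in [9, 10]. Stieberger [11] related disk amplitudes to open string amplitudes, and three closed strings on the disk and projective plane are worked out in [12, 13]. The sine kernel is that of [14, 15]. To our knowledge, the identification (22) and the formula (28) are new.

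Section 2 fixes conventions, and Section 3 constructs the transformation and its inverse. Section 4 evaluates it, first at four points and then at $n$ points. Section 5 treats gluons and gravitons, Section 6 interprets the new variables, and Section 7 concludes. Two analytic steps are proved in the appendices.

## 2. Preliminaries

### 2.1 Scattering amplitudes

We consider $n\ge4$ massless particles of integer helicities $J_j$ in signature $(+---)$, with

$$
k_j=\epsilon_j\omega_jq_j,\qquad q_j=\tfrac12\big(1+|z_j|^2,\ z_j+\bar z_j,\ -i(z_j-\bar z_j),\ 1-|z_j|^2\big). \tag{1}
$$

The channel is the set $I=\{j:\epsilon_j=-1\}$ of incoming particles, with $2\le|I|\le n-2$. We use $\langle ij\rangle=\sqrt{\omega_i\omega_j}\,z_{ij}$, $[ij]=-\epsilon_i\epsilon_j\overline{\langle ij\rangle}$ and $d^2z=d\,\mathrm{Re}z\ d\,\mathrm{Im}z$. Exponents carrying two indices are symmetric in them, with zero diagonal.

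A *monomial* is an amplitude

$$
A_n=\prod_{i<j}\langle ij\rangle^{p_{ij}}\,\overline{\langle ij\rangle}^{\,\bar p_{ij}},\qquad p_{ij},\bar p_{ij}\in\mathbb Z,\qquad J_j=\tfrac12\sum_k(\bar p_{jk}-p_{jk}). \tag{2}
$$

Throughout, amplitudes are finite sums of monomials with common helicities and mass dimension. This includes MHV and anti-MHV gluon and graviton amplitudes.

### 2.2 Celestial amplitudes

Let $M$ be the invariant mass of the incoming particles. We remove the overall scale by defining

$$
\mathcal A_n=\int_0^\infty\prod_jd\omega_j\,\omega_j^{\Delta_j-1}\ \delta(\ln M)\,\delta^{(4)}\Big(\sum_jk_j\Big)A_n . \tag{3}
$$

Since $M$ is Lorentz invariant, $\mathcal A_n$ acquires the usual factor $\prod_j(cz_j+d)^{\Delta_j+J_j}(\bar c\bar z_j+\bar d)^{\Delta_j-J_j}$ under $G=PSL(2,\mathbb C)$. For a monomial,

$$
\mathcal A_n=\prod_{i<j}z_{ij}^{p_{ij}}\bar z_{ij}^{\bar p_{ij}}\ C_I(\beta;z),\qquad \beta_j=\Delta_j+\tfrac12\sum_k(p_{jk}+\bar p_{jk}), \tag{4}
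$$

where $C_I$ is (3) with $A_n=1$ and weights $\beta_j$.

The standard celestial amplitude is $\mathcal A_n\int_0^\infty dM\,M^{\sum_j\beta_j-5}$. The last factor is the familiar delta function, which imposes

$$
\sum_j\beta_j=4 . \tag{5}
$$

### 2.3 String integrals

Take $N$ points $u_A$ and exponents satisfying $\sum_Be_{AB}=-2$. The Koba–Nielsen form on the moduli space $\mathcal M_{0,N}$ is

$$
\Omega=\prod_{A<B}(u_A-u_B)^{e_{AB}}\prod_Adu_A . \tag{6}
$$

Here three points are fixed at $0,1,\infty$, and their differentials and all factors containing $\infty$ are omitted. The open string integral $Z(\rho)$ is the integral of (6), with $|u_A-u_B|$ in place of $u_A-u_B$, over real points in the cyclic order $\rho$. It is continued analytically in the exponents. We use three known facts.

**(a) Boundary behaviour** (see [17]). The boundary of $\overline{\mathcal M}_{0,N}$ has normal crossings. Its components $t_T=0$ are labelled by splits $T|T^c$ with $2\le|T|\le N-2$. Two components meet only if their splits are *compatible*, meaning that a side of one is disjoint from a side of the other. Locally, $\Omega$ is $\prod_Tt_T^{\kappa_T-1}$ times a nonvanishing holomorphic form, where

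$$
\kappa_T=|T|-1+\sum_{A<B\in T}e_{AB}=-1-\tfrac12\sum_{A\in T,\,B\notin T}e_{AB}. \tag{7}
$$

The poles of $Z(\rho)$ lie at $\kappa_T=0,-1,\dots$, for $T$ consecutive in $\rho$.

**(b) Continuation** [16]. Let $\Sigma$ be a relatively compact semianalytic set, and let the $f_r$ be quotients of complex-valued real-analytic functions. The exponents $e_r$ for which $\prod_r|f_r|^{e_r}$ is integrable on $\Sigma$ form an open convex set. If this set is nonempty, the integral is holomorphic there and extends meromorphically to all exponents. One may insert integer powers of $f_r/|f_r|$ and a smooth factor that is entire in the parameters.

**(c) Expansion.** Let $\mathcal Z$ be the $\mathbb Q$-algebra of multiple zeta values. At a point with integer exponents, $Z(\rho)$ multiplied by its polar linear factors has Taylor coefficients in $\mathcal Z$.

For logarithmic integrands, (c) is [17, Theorems 1.1 and 1.2]. Other integrands reduce to these by integration by parts, with coefficients in $\mathbb Q(e)$ [18]. The general case follows because dividing a power series by a rational polynomial does not enlarge the $\mathbb Q$-span of its coefficients.

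## 3. Construction of the invariant amplitudes

### 3.1 The integral transformation

Consider the kernel

$$
K=\prod_{i<j}z_{ij}^{s_{ij}}\,\bar z_{ij}^{\bar s_{ij}} . \tag{8}
$$

Its monodromy around $z_i=z_j$ is $e^{2\pi i(s_{ij}-\bar s_{ij})}$. Under $G$, the density $K\mathcal A_n\prod_jd^2z_j$ is multiplied by $\prod_j(cz_j+d)^{E_j}$ and its barred analogue, where $E_j=\Delta_j+J_j-2-\sum_ks_{jk}$.

The logarithmic derivative of this factor with respect to $d$ is $\sum_jE_j/(cz_j+d)$. At distinct points it vanishes identically only if every $E_j=0$. Hence, for $\mathcal A_n\neq0$, the kernel is single-valued and the density is invariant if and only if

$$
s_{ij}-\bar s_{ij}\in\mathbb Z,\qquad \sum_ks_{jk}=\Delta_j+J_j-2,\qquad \sum_k\bar s_{jk}=\Delta_j-J_j-2 . \tag{9}
$$

We call such kernels *admissible*. They exist for all $\Delta_j$ and integer $J_j$, because adding $x,x,-x$ to $s_{jk},s_{jl},s_{kl}$ changes only the $j$-th sum, by $2x$.

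Dividing by the Haar measure $dg=d^2z_1d^2z_2d^2z_3/|z_{12}z_{13}z_{23}|^2$, we define

$$
\tilde{\mathcal A}_n[K]=|z_{12}z_{13}z_{23}|^2\int\prod_{j=4}^nd^2z_j\ K\,\mathcal A_n . \tag{10}
$$

This is independent of $z_1,z_2,z_3$.

The kernel of [1] is the special case $s_{ij}=s_i+s_j-1$. There the sum rules in (9) fix every $(s_j,\bar s_j)$, so invariance leaves no variable in which to invert. They also give

$$
(n-2)(s_j-\bar s_j)=2J_j-\frac{1}{n-1}\sum_kJ_k .
$$

For an MHV amplitude of spin $h=1,2$ we have $\sum_kJ_k=h(n-4)$. A pair of opposite helicities then has

$$
s_{ij}-\bar s_{ij}=-\frac{2h(n-4)}{(n-1)(n-2)} .
$$

For every $n\ge5$ this lies strictly between $-1$ and $0$, so that kernel is not admissible. A larger family of kernels is therefore needed.

### 3.2 Finiteness

Let $X^2=\pm1$ and $q_1\cdot X>0$, with measure $dX=2\delta(X^2\mp1)\,d^4X$. The triple $(z_1,z_2,X)$ has one invariant $y$, and

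$$
\frac{d^2z_1d^2z_2}{|z_{12}|^4}\,dX=\tfrac12\,dg\,dy,\qquad y=\frac{4(q_1\cdot X)(q_2\cdot X)}{|z_{12}|^2}\in(X^2,\infty). \tag{11}
$$

To see this, write $dg=|z_{12}|^{-4}d^2z_1d^2z_2\,d^2w/|w|^2$ with $w=z_{31}/z_{32}$, and send $(z_1,z_2)$ to $(0,\infty)$. With $X^\pm=X^0\pm X^3$ we get $y=X^+X^-$ and $dX=\frac12dy\,d\ln X^-\,d\arg(X^1+iX^2)$. The residual scalings $z\to wz$ shift $\ln X^-$ by $\ln|w|$ and the angle by $\arg w$. This proves (11).

At $X=P_0=(1,0,0,0)$, the variable $1/y$ is the squared sine of half the angle between $z_1$ and $z_2$. So $d^2z_1d^2z_2/|z_{12}|^4$ pushes forward to $\pi^2dy$. By (11), the rotation group fixing $P_0$ has volume $2\pi^2$.

We now use $G$ to bring the total incoming momentum to $P_0$. By (9), the powers of $\omega_j$ combine with $K$ into brackets, giving

$$
\tilde{\mathcal A}_n=\frac1{2\pi^2}\int d\Phi_I\,d\Phi_{I^c}\ A_n\prod_{i<j}\langle ij\rangle^{s_{ij}}\overline{\langle ij\rangle}^{\,\bar s_{ij}}, \tag{12}
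$$

where $d\Phi_I=\delta^{(4)}(P_0-\sum_{j\in I}\omega_jq_j)\prod_{j\in I}\omega_jd\omega_jd^2z_j$. This is the phase-space measure, whose total mass for $m$ particles is $2\pi^{m-1}/[\Gamma(m)\Gamma(m-1)]$.

In spinor variables, the domain is a product of two compact manifolds of orthonormal 2-frames, modulo phases. Thus (12) converges absolutely for large $\mathrm{Re}(s_{ij}+\bar s_{ij})$. By (b) it continues meromorphically, with $\Delta_j$ determined by (9). This definition does not depend on how $A_n$ is split into monomials. Section 4 shows that it restricts to the hyperplane (5).

### 3.3 The inverse transformation

Introduce cross ratios and their unitary characters,

$$
x_j=\frac{z_{1j}z_{23}}{z_{2j}z_{13}},\qquad \chi_{m,\theta}=\prod_{j=4}^n|x_j|^{i\theta_j}\Big(\frac{x_j}{|x_j|}\Big)^{m_j},\qquad m_j\in\mathbb Z,\ \theta_j\in\mathbb R . \tag{13}
$$

Let $K$ be an admissible kernel for which (10) converges absolutely. Every $K\chi_{m,\theta}$ is then admissible for the same $(\Delta_j,J_j)$ and has the same modulus.

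The measure in (10) is $\mathcal J\prod_{j\ge4}d^2x_j/|x_j|^2$, where $\mathcal J=|z_{12}z_{13}z_{23}|^2\prod_{j\ge4}|z_{1j}z_{2j}/z_{12}|^2$. Thus $\tilde{\mathcal A}_n[K\chi_{m,\theta}]$ is the Fourier transform of $\mathcal JK\mathcal A_n$ in $\ln|x_j|$ and $\arg x_j$. Fourier inversion gives

$$
\mathcal A_n=\frac1{\mathcal JK}\sum_{m\in\mathbb Z^{n-3}}\int\frac{d^{n-3}\theta}{(2\pi)^{2n-6}}\ \chi_{m,\theta}^{-1}\ \tilde{\mathcal A}_n[K\chi_{m,\theta}] , \tag{14}
$$

as distributions on configurations of distinct points. Only invariant amplitudes enter (14), and its normalization is finite.

## 4. Evaluation of the invariant amplitudes

By linearity it suffices to treat one monomial. Put

$$
a_{ij}=s_{ij}+p_{ij}=c_{ij}+\tfrac12\ell_{ij},\qquad \bar a_{ij}=\bar s_{ij}+\bar p_{ij}=c_{ij}-\tfrac12\ell_{ij},
$$

and call its transform $\mathcal T_I(a,\bar a)$. Conditions (9) and (5) become

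$$
\ell_{ij}\in\mathbb Z,\qquad\sum_k\ell_{jk}=0,\qquad\beta_j=2+\sum_kc_{jk},\qquad\sum_{i<j}c_{ij}=2-n . \tag{15}
$$

At fixed $\ell$, the $c_{ij}$ range over an affine space $V_\ell$.

### 4.1 Four-point case

Label the particles so that $I=\{1,2\}$. In (12) we have

$$
|\langle12\rangle|=|\langle34\rangle|=1,\qquad |\langle13\rangle|^2=|\langle24\rangle|^2=x,\qquad |\langle14\rangle|^2=|\langle23\rangle|^2=1-x,
$$

with $x$ uniformly distributed on $(0,1)$. The four points lie on a circle in the order $1,3,2,4$. The phase $\prod(z_{ij}/|z_{ij}|)^{\ell_{ij}}$ is $G$-invariant, so we may evaluate it at real $z_1>z_3>z_2>z_4$. The result is a Veneziano amplitude,

$$
\mathcal T_{\{1,2\}}=2(-1)^{\ell_{23}}\,B(1+c_{13}+c_{24},\ 1+c_{14}+c_{23}). \tag{16}
$$

### 4.2 $n$-point case: momentum conservation as a boundary

From now on $n\ge5$. Write $\beta_L=\sum_{j\in L}\beta_j$, let $\triangle$ denote symmetric difference, and set $L(X)=\{j:q_j\cdot X<0\}$. For generic $z$, $0<\mathrm{Re}\,\beta_j<1$ and $\sum_j\beta_j=4$, Appendix A proves

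$$
C_I=\frac{\prod_j\Gamma(\beta_j)}{(2\pi)^4}\int_{S^3}d\hat X\ \cos\big(\pi\beta_{I\triangle L(\hat X)}\big)\prod_j|q_j\cdot\hat X|^{-\beta_j}. \tag{17}
$$

It also shows that the right side vanishes for $I=\emptyset$. We subtract $\cos\pi\beta_I$ times this vanishing integral. The cosine is then replaced by

$$
\mathcal S_{I,L}=\cos\pi\beta_{I\triangle L}-\cos\pi\beta_I\,\cos\pi\beta_L . \tag{18}
$$

This coefficient is unchanged by $L\to L^c$ and vanishes for $L=\emptyset$. Timelike $X$ therefore drop out.

The integrand is homogeneous of degree $-4$, so the remaining integral can be moved to the hyperboloid $X^2=-1$. Using $X\to-X$, we get

$$
C_I=\frac{2\prod_j\Gamma(\beta_j)}{(2\pi)^4}\int_{X^2=-1,\ q_1\cdot X>0}dX\ \mathcal S_{I,L(X)}\prod_j|q_j\cdot X|^{-\beta_j}. \tag{19}
$$

Each such $X$ defines a circle $q(z)\cdot X=0$ on the celestial sphere.

Insert (19) into (10), and use $G$ to set

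$$
z_1=0,\qquad z_2=1,\qquad q(z)\cdot X=\frac{1-\tau|z|^2}{2\sqrt\tau},\qquad\tau>0 . \tag{20}
$$

Here $y=1/\tau-1$, so (11) supplies the measure $d\tau/(2\tau^2)$. The denominators $2\sqrt\tau$ supply $16\tau^2$. Define

$$
D_L=\int d\tau\prod_{k=3}^nd^2z_k\ \prod_{i<j}z_{ij}^{a_{ij}}\bar z_{ij}^{\bar a_{ij}}\prod_j\big|1-\tau|z_j|^2\big|^{-\beta_j}, \tag{21}
$$

over the region where $\tau>0$, and $\tau|z_j|^2>1$ exactly for $j\in L$. We obtain

$$
\boxed{\ \mathcal T_I=\frac{1}{\pi^4}\prod_j\Gamma(\beta_j)\sum_{L\subset\{2,\dots,n\}}\mathcal S_{I,L}\,D_L\ } \tag{22}
$$

To identify $D_L$, take $2n$ labels $j,\bar j$ with exponents

$$
e_{ij}=a_{ij},\qquad e_{\bar i\bar j}=\bar a_{ij},\qquad e_{j\bar j}=-\beta_j,\qquad e_{i\bar j}=0\quad(i\ne j). \tag{23}
$$

By (15) they obey $\sum_Be_{AB}=-2$. Set $u_j=\xi_j$ and $u_{\bar j}=1/(\tau\eta_j)$, with $\xi_1=\eta_1=0$ and $\xi_2=\eta_2=1$. Inverting $u_{\bar j}$ produces the factor $(\tau\eta_j)^{\bar a_{1j}}$. The overall power of $\tau$ is then $n-2+\sum_{i<j}\bar a_{ij}=0$. Up to a constant phase,

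$$
\Omega=d\tau\prod_{k=3}^nd\xi_kd\eta_k\ \prod_{i<j}\xi_{ij}^{a_{ij}}\eta_{ij}^{\bar a_{ij}}\prod_j(1-\tau\xi_j\eta_j)^{-\beta_j}. \tag{24}
$$

On $\xi_j=z_j$, $\eta_j=\bar z_j$, the point $u_{\bar j}$ is the mirror image of $u_j$ in the circle. So $D_L$ is a disk integral of $n$ closed strings, with left and right movers exchanged for $j\in L$.

It remains to justify the exchange of integrations. The domain of $D_L$ lies in the fixed set of the involution of $\overline{\mathcal M}_{0,2n}$ that conjugates and exchanges $j\leftrightarrow\bar j$. This set is a compact manifold. On it, each local coordinate $t_T$ can be chosen to be either real or conjugate to another one.

The modulus of the integrand does not depend on $\ell$. By (a), its singularities are therefore products of $|t|^{\kappa-1}dt$ and $|t|^{2\kappa-2}d^2t$, with $\kappa=\mathrm{Re}\,\kappa_T|_{\ell=0}$. All $D_L$ converge absolutely on

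$$
\mathcal U=\big\{c\in V_\ell:\ \mathrm{Re}\,\beta_j>0\text{ for all }j,\ \ \mathrm{Re}\,\kappa_T|_{\ell=0}>0\text{ for all }T\big\}.
$$

This open set is nonempty by Appendix B. On it $\mathrm{Re}\,\beta_j<1$, since $\kappa_{\{j,\bar j\}}=1-\beta_j$. Fubini's theorem now proves (22) on $\mathcal U$. The case of real $c$ and $\ell=0$ shows that (12) also converges absolutely there.

### 4.3 $n$-point case: separating left and right movers

We deform the angular contours at fixed $t_j=|z_j|^2$, which leaves the boundary factors $1-\tau t_j$ untouched. For the moment, drop the linear constraints on $c_{ij}$ and $\beta_j$, and take

$$
\mathrm{Re}\,a_{ij}>1,\qquad \mathrm{Re}\,\bar a_{ij}>1,\qquad \mathrm{Re}\,\beta_j<0 .
$$

Let $\xi_j=\sqrt{t_j}\,e^{w_j}$ and $\eta_j=\sqrt{t_j}\,e^{-w_j}$, with $w_1=w_2=0$. For a subset $U\subset\{3,\dots,n\}$, put $w_k=\Lambda+i\phi_k$ when $k\in U$, and take the other $w_i$ real and at least $\Lambda$. With a regulator $\nu$, define

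$$
G_U(\Lambda)=e^{-i\pi\nu|U|}\int_{[0,2\pi]^U}\prod_{k\in U}d\phi_k\ \prod_{k=3}^ne^{\nu w_k}\prod_{i<j}(\xi_{ij}\eta_{ij})^{\bar a_{ij}}\,\xi_{ij}^{\ell_{ij}} .
$$

The power is principal if $i$ or $j$ lies in $U$. Otherwise it means $|\xi_{ij}\eta_{ij}|^{\bar a_{ij}}$. The angular integral in (21) is $G_{\{3,\dots,n\}}(0)$ at $\nu=0$.

We have

$$
\xi_{ik}\eta_{ik}=t_i+t_k-2\sqrt{t_it_k}\cosh(w_k-w_i).
$$

If $i,k\in U$, this is nonnegative. If only $k\in U$, its imaginary part is $2\sqrt{t_it_k}\sinh(w_i-\Lambda)\sin\phi_k$, and it is positive at $\phi_k=\pi$. It can therefore reach the negative axis only as $\phi_k\to0$, from above, or as $\phi_k\to2\pi$, from below. Since $w_i\ge\Lambda$, it does so exactly when $\xi_i>\xi_k$ and $\eta_i<\eta_k$ at the endpoint.

The endpoints $\phi_k=0$ and $2\pi$ thus carry the phases $e^{\mp i\pi(\nu-\alpha_k)}$, where

$$
\alpha_k=\sum_{i:\ \xi_i>\xi_k,\ \eta_i<\eta_k}\bar a_{ik}, \tag{25}
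$$

and $i$ runs over labels outside $U$.

The integrand is continuously differentiable, and $\partial_\Lambda$ acts on it as $-i\sum_{k\in U}\partial_{\phi_k}$. Only the endpoints contribute to the derivative:

$$
\partial_\Lambda G_U=\sum_{k\in U}2\sin\pi(\nu-\alpha_k)\ G_{U\setminus k}(\Lambda)\Big|_{w_k=\Lambda}. \tag{26}
$$

For large $\mathrm{Re}\,\nu$ and $U\neq\emptyset$, $G_U$ vanishes as $\Lambda\to-\infty$. Integrating (26) repeatedly makes the $w_k$ real one at a time, in decreasing order. The sum over orders fills the region where all $w_k<0$. The inequalities in (25) already imply $w_i>w_k$, so in the final result $i$ may run over all labels.

To control the radial integrals, insert $W^{-\mu}$ with $W=(\tau+\tau^{-1})\prod_{k\ge3}(t_k+t_k^{-1})$ and $\mathrm{Re}\,\mu$ large. Using $d^2z=\frac12dt\,d\phi$ and $dt\,dw=d\xi\,d\eta$, the regulated disk integral becomes

$$
\begin{aligned}
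D_L^{\nu,\mu}=\int d\tau\,W^{-\mu}&\prod_{k=3}^n\Big[d\xi_kd\eta_k\,(\xi_k/\eta_k)^{\nu/2}\sin\pi(\nu-\alpha_k)\Big]\\
\times&\prod_{i<j}(\mathrm{sgn}\,\xi_{ij})^{\ell_{ij}}|\xi_{ij}|^{a_{ij}}|\eta_{ij}|^{\bar a_{ij}}\prod_j|1-\tau\xi_j\eta_j|^{-\beta_j}.
\end{aligned} \tag{27}
$$

The region is $\tau>0$ and $0<\xi_k<\eta_k$, with $\tau\xi_j\eta_j>1$ exactly for $j\in L$. Appendix B proves that (27) continues to $V_\ell$ at $\nu=\mu=0$, for every $\ell$.

At $\nu=0$ the product of sines vanishes unless every $k\ge3$ has some $i$ with $\xi_i>\xi_k$ and $\eta_i<\eta_k$. Passing from $k$ to $i$ repeatedly must end at the label $2$. Hence only $\xi_k<1<\eta_k$ contributes. This region is a union of complete orderings of the points $u_A$, and on each of them (24) gives an open string integral.

Let $\rho$ run over the orderings of $\{2,\dots,n,\bar2,\dots,\bar n\}$ in which $2$ is the last unbarred label and $\bar2$ is the last barred label. Write $A\prec B$ if $A$ precedes $B$, and set

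$$
L(\rho)=\{j:\bar j\prec j\},\qquad \alpha_k(\rho)=\sum_{i\ge2:\ k\prec i,\ \bar k\prec\bar i}\bar a_{ik},\qquad \sigma(\rho)=\prod_{i<j,\ i\prec j}(-1)^{\ell_{ij}} .
$$

In $\sigma$, the label $1$ precedes all others. Combining (22) and (27) gives our main result:

$$
\boxed{\ \mathcal T_I(a,\bar a)=\frac{(-1)^n}{\pi^4}\prod_{j=1}^n\Gamma(\beta_j)\sum_\rho\sigma(\rho)\,\mathcal S_{I,L(\rho)}\prod_{k=3}^n\sin\pi\alpha_k(\rho)\ \,Z(1,\rho,\bar1)\ } \tag{28}
$$

This is an identity of meromorphic functions on $V_\ell$, for all $n\ge5$, with exponents (23). The product of sines is the KLT momentum kernel [14, 15]. The crossing channel enters only through the elementary factor (18).

### 4.4 A consistency check

The following calculation tests the normalization and is not part of the proof. Take $I=\{1,2\}$ and $\ell=0$. Let each $k\ge3$ have a single nonzero exponent $\gamma_k$, either $c_{1k}$ or $c_{2k}$. Let $b_1$ and $b_2$ be the sums of the exponents of each kind.

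Write the cosines in (22) as exponentials and continue each integral separately. With $v=-\tau\mp i0$, the $z_k$ integral is $\pi v^{-1-\gamma_k}/(1+\gamma_k)$, multiplied by $(1+v)^{\gamma_k}$ if $k$ is of the second kind. The interval $\tau<1$ contributes zero, and $\tau>1$ contributes $2\sin\pi b_1\sin\pi b_2/(n-3+b_1+b_2)$. Therefore

$$
\mathcal T_{\{1,2\}}=\frac{2\pi^{n-4}\prod_k\Gamma(1+\gamma_k)}{(n-3+b_1+b_2)\,\Gamma(n-3+b_1)\,\Gamma(n-3+b_2)} .
$$

At $\gamma_k=0$ this equals the phase-space volume in (12). With one unit exponent of each kind, it is that volume times $1/((n-2)^2-1)$. This is the known Haar average of $|U_{11}U_{22}|^2$ over $U(n-2)$, as (12) requires. At $n=4$ the formula agrees with (16).

## 5. Application to MHV amplitudes

### 5.1 Celestial gluon amplitudes

The Parke–Taylor amplitude [19], $\langle12\rangle^3/(\langle23\rangle\cdots\langle n1\rangle)$, is minus the monomial with

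$$
p_{12}=3,\qquad p_{23}=\dots=p_{n-1,n}=p_{1n}=-1,
$$

and all other exponents zero. Hence

$$
\tilde{\mathcal A}^{\rm YM}_n=-\mathcal T_I(s+p,\bar s),\qquad\beta_j=\Delta_j-J_j,\qquad\sum_j\Delta_j=n . \tag{29}
$$

Other positions of the negative helicities only change $p$.

The characters (13) change $\ell$ and $\mathrm{Im}\,c$, on which the conditions defining $\mathcal U$ do not depend. For $n\ge5$ and $\mathrm{Re}\,\Delta_j$ near $J_j+4/n$, equations (14) and (29) thus reconstruct the celestial amplitude from open string integrals. Other weights follow by continuation in $\Delta_j$.

### 5.2 Celestial graviton amplitudes

Up to overall normalization, the MHV graviton amplitude is a sum over trees $t$ on the vertices $3,\dots,n$, with vertex degrees $d_k$ [20]:

$$
A^G_n=\langle12\rangle^6\sum_t\prod_{(ij)\in t}\frac{[ij]}{\langle ij\rangle}\prod_{k=3}^n\big(\langle1k\rangle\langle2k\rangle\big)^{d_k-2}.
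$$

Each tree is a monomial with $p^t_{12}=6$, $p^t_{1k}=p^t_{2k}=d_k-2$, and $\bar p^t_{ij}=-p^t_{ij}=1$ on its edges. Therefore

$$
\tilde{\mathcal A}^G_n=\sum_t\Big(\prod_{(ij)\in t}(-\epsilon_i\epsilon_j)\Big)\,\mathcal T_I(s+p^t,\ \bar s+\bar p^t). \tag{30}
$$

Here $\beta_{1,2}=\Delta_{1,2}+2$ and $\beta_k=\Delta_k+d_k-2$. Condition (5) reads $\sum_j\Delta_j=2$ for every tree, in agreement with [1].

On this hyperplane the trees need not share a convergence domain. The inverse (14) is then applied to each tree, followed by continuation in $\Delta_j$.

## 6. Physical interpretation of the new variables

Equation (12) identifies $(s_{ij},\bar s_{ij})$ as Mellin variables for the spinor brackets. By (9), their row sums encode $(\Delta_j,J_j)$. The remaining freedom resolves the cross ratios, which is why an inverse exists. Under (23), the invariance conditions become the on-shell conditions of $2n$ open strings.

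Formula (28) has two further consequences. First, by (a), the poles of $\mathcal T_I$ lie among the hyperplanes

$$
\beta_j=0,-1,-2,\dots\qquad\text{and}\qquad\kappa_T=0,-1,-2,\dots
$$

Second, take a point $c^0\in V_\ell$ at which all $a_{ij},\bar a_{ij}$ are integers, and a generic rational direction $v$ in $V_\ell$. Then

$$
\mathcal T_I(c^0+\varepsilon v)\in\pi^{n-4}\,\mathcal Z((\varepsilon)). \tag{31}
$$

To prove this, we expand each factor in (28):

- Each $Z$ has coefficients in $\mathcal Z$ by (c).
- So does $\prod_j\Gamma(\beta_j)$, because (5) cancels Euler's constant.
- The sines give $\pi^{n-2}$ times a series over $\mathbb Q[\pi^2]\subset\mathcal Z$.
- $\mathcal S_{I,L}$ is even in $\varepsilon$ and vanishes at $\varepsilon=0$, so it gives $\pi^2$ times such a series.

For $I=\{1,2\}$ we have $|\langle12\rangle|=1$ in (12), so (5) can always be met by adjusting $c_{12}$. Now take a Laurent monomial in the invariants $|2k_i\cdot k_j|/M^2$, multiplied by any product of their logarithms. If its average over massless $2\to n-2$ phase space converges absolutely, (31) shows that this average is a rational combination of multiple zeta values.

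## 7. Conclusions

We have classified the single-valued invariant kernels of Koba–Nielsen type and given a finite transformation with an exact inverse. For all MHV gluon and graviton amplitudes, the transform is given by (16) at four points and by (28) at higher points. The coupling of $z_j$ to $\bar z_j$ noted in [1] is the interaction of each closed string with its own image.

Our evaluation covers Laurent polynomials in the brackets. Multiparticle poles, which first occur in six-point NMHV amplitudes, lie outside this class, and we have not treated split signature. It would be interesting to see whether the networks of touching circles in [10] lead to a worldsheet description of those poles.

## Appendix A. The momentum-conserving delta function

Assume that no four $z_j$ are concyclic, so that any four $q_j$ are linearly independent. For any $I$, including $I=\emptyset$, set

$$
F(P)=\int_0^\infty\prod_jd\omega_j\,\omega_j^{\beta_j-1}e^{-\omega_j}\ \delta^{(4)}\Big(P-\sum_jk_j\Big).
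$$

When all $\mathrm{Re}\,\beta_j>4$, this function is continuous and has an integrable Fourier transform. Fourier inversion at $P=0$ gives

$$
\Gamma\Big(\sum_j\beta_j-4\Big)\,C'_I=\frac{\prod_j\Gamma(\beta_j)}{(2\pi)^4}\int d^4X\prod_j(1-i\epsilon_jq_j\cdot X)^{-\beta_j}. \tag{A.1}
$$

Here $C'_I$ is $C_I$ with $\delta(\ln M)$ replaced by $\delta(1-\sum_j\omega_j)$. The two agree when (5) holds, by scale invariance, and $C'_\emptyset=0$.

The integral $C'_I$ runs over a compact polytope. Any $n-4$ of the energies are coordinates on the solution space of $\sum_jk_j=0$. The energies that vanish at a point of the polytope are therefore independent local coordinates, and $C'_I$ is holomorphic for $\mathrm{Re}\,\beta_j>0$.

At any point of $S^3$, at most three of the $q_j\cdot\hat X$ vanish, and they are independent. Thus $\prod_j|q_j\cdot\hat X|^{-\beta_j}$ is integrable on $S^3$ for $\mathrm{Re}\,\beta_j<1$.

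Now fix $\beta^0$ with $0<\mathrm{Re}\,\beta^0_j<1$ and $\sum_j\beta^0_j=4$. Since $|1-ix|\ge\max(1,|x|)$, both sides of (A.1) are holomorphic for $\mathrm{Re}\,\beta_j>\mathrm{Re}\,\beta_j^0$, and they agree there.

Put $\beta_j=\beta_j^0+\varepsilon/n$ and $X=r\hat X$. Multiply (A.1) by $\varepsilon$ and let $\varepsilon\downarrow0$. The left side tends to $C'_I$. On the right, bounded $r$ contributes nothing, and the rest of the integral is

$$
\varepsilon\int_1^\infty\frac{dr}{r^{1+\varepsilon}}\int_{S^3}d\hat X\prod_j(r^{-1}-i\epsilon_jq_j\cdot\hat X)^{-\beta_j}.
$$

The radial measure has mass one and escapes to infinity. By dominated convergence, the limit is the integral of $\prod_j|q_j\cdot\hat X|^{-\beta^0_j}$ with the phase

$$
\exp\Big(\frac{i\pi}2\sum_j\epsilon_j\,\mathrm{sgn}(q_j\cdot\hat X)\,\beta^0_j\Big)=\exp\big(-i\pi\beta^0_{I\triangle L(\hat X)}\big).
$$

Averaging over $\hat X\to-\hat X$ gives (17).

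## Appendix B. Removal of the regulators

For a set $T$ of labels, let $S$ and $S'$ be the sets of indices of its unbarred and barred elements. Then

$$
\kappa_T=|T|-1+\sum_{i<j\in S}a_{ij}+\sum_{i<j\in S'}\bar a_{ij}-\beta_{S\cap S'} .
$$

**Step 1: a point of $\mathcal U$.** Take $\ell=0$ and $c_{ij}=c^*=-(2-4/n)/(n-1)$, so that $\beta_j=4/n$. By (7),

$$
2\kappa_T+2=|c^*|\Big(|S|(n-|S|)+|S'|(n-|S'|)\Big)+\frac4n|S\triangle S'| .
$$

If $S$ and $S'$ are both proper and nonempty, this is at least $4-8/n$, which exceeds $2$ for $n\ge5$. Otherwise, by complementing $T$ and exchanging bars, we may assume $S'=\emptyset$ and $|S|\ge2$. The right side is then at least $2+4/n$ if $|S|<n$, and equals $4$ if $|S|=n$. So every $\kappa_T>0$.

**Step 2: local convergence for any $\ell$.** We claim that for any family of pairwise compatible splits, there is a real point of $V_\ell$ at which all their $\kappa_T$ are positive.

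Suppose not. By the theorem of the alternative for linear inequalities, some combination $f=\sum_Tm_T\kappa_T$ is a nonpositive constant on $V_\ell$, with $m_T\ge0$ not all zero.

For four distinct indices, let $N(ij|kl)$ be the total weight $m_T$ of the splits separating $i,j$ from $k,l$. Define $\bar N$ in the same way for barred labels. Raise $c_{ij},c_{kl}$ by one and lower $c_{ik},c_{jl}$ by one. This preserves $V_\ell$ and every $\beta_j$, and it changes $f$ by

$$
(N+\bar N)(ij|kl)-(N+\bar N)(ik|jl).
$$

Thus $N+\bar N$ takes the same value on all three pairings. By compatibility, $N$ is nonzero on at most one pairing, and so is $\bar N$. The common value is therefore zero.

It follows that $|S|,|S'|\in\{0,1,n-1,n\}$ whenever $m_T>0$. For such sets, $\sum_{i<j\in S}\ell_{ij}=0$ by (15), so $f$ does not depend on $\ell$. Evaluating at $c^*$ gives $f>0$ by Step 1, a contradiction.

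**Step 3: continuation.** By compactness, the region in (27) splits into finitely many semialgebraic pieces, each of whose closures meets only pairwise compatible boundary components of $\overline{\mathcal M}_{0,2n}$. Refine the pieces so that the ordering, and hence the sine factor, is fixed on each.

Regard $c_{ij},\beta_j,\nu,\mu$ as independent. By (b), the integral over each piece is meromorphic in these parameters. So is $D_L^{\nu,\mu}$, written in polar coordinates with compactified radii. Equation (27) holds on an open set, so it is an identity of meromorphic functions.

By (a) and Step 2, each piece converges absolutely at some point of $V_\ell\times\{\nu=\mu=0\}$. The left side converges on $\mathcal U$. Convergence domains are open, so no term has this subspace in its polar set. We may therefore restrict the identity term by term, and each restriction is the continuation of the unregulated integral.

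The same argument, applied in the space of all exponents $e_{AB}$, shows that each $Z(1,\rho,\bar1)$ restricts to $V_\ell$ and equals the sum of its pieces there. This completes the proof of (28).
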